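\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{Complementary vectors of level $F$-injective rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a $g$-theorem for level $F$-injective rings of characteristic $2$, and we classify their complementary vectors. It contains the corresponding theorems for doubly Cohen--Macaulay complexes, pure $O$-sequences and Gorenstein $F$-pure rings, and it applies to every level ring with a squarefree initial ideal. We also answer a question of Larson and Stapledon about complexes without top homology: their results extend to all Cohen--Macaulay complexes, and fail for general complexes.
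\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We determine the $g$-vectors and the complementary vectors of level $F$-injective rings of characteristic $2$. The only input is the action of Frobenius on one graded piece of local cohomology, so the ring need not be Gorenstein or have any combinatorial structure.

Let $k$ be a field of characteristic $2$, and let $R = k[x_1, \dotsc, x_n]/I$ be a standard graded algebra of dimension $d \ge 1$ with homogeneous maximal ideal $\m$. Adjoin indeterminates to form $K = k(a_{i,j})_{0 \le i \le d,\, 1 \le j \le n}$, and set
\[
\ell = \sum_j a_{0,j} x_j, \qquad \theta_i = \sum_j a_{i,j} x_j \quad (1 \le i \le d), \qquad H(R) = (R \otimes_k K)/(\theta_1, \dotsc, \theta_d).
\]
Suppose that $R$ is Cohen--Macaulay. Its $h$-vector is given by $h_q = \dim H^q(R)$. The ring is \emph{level of socle degree $m$} if the socle of $H(R)$ is concentrated in degree $m$. Squaring induces an additive map $F$ on the local cohomology module $H^d_\m(R)$, and $R$ is \emph{$F$-injective} if this map is injective.

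A nonzero linear map $\mu \colon H^m(R) \to K$ determines a Gorenstein quotient $H(R, \mu)$ of socle degree $m$, in which $u \in H^q(R)$ vanishes exactly when $\mu(u \cdot H^{m-q}(R)) = 0$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $R$ be Cohen--Macaulay, and let $m \ge 0$ be an integer such that $H(R)$ has no socle in degrees less than $m$. Assume that $F$ is injective on $H^d_\m(R)_{\lfloor m/2 \rfloor - d}$. Then:
\begin{enumerate}
\item $\ell^{m-2q} u^2 \neq 0$ for every $q \le m/2$ and every nonzero $u \in H^q(R)$;
\item there is a map $\mu \colon H^m(R) \to K$ such that, for every $q \le m/2$, both of the maps
\[
H^q(R) \longrightarrow H^q(R, \mu) \xrightarrow{\ \ell^{m-2q}\ } H^{m-q}(R, \mu)
\]
are isomorphisms.
\end{enumerate}
In particular, this holds if $R$ is $F$-injective and level of socle degree $m$.
\end{theorem}

The numerical consequences concern the following two vectors.

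\begin{definition}
The \emph{$g$-vector} of a sequence $(h_0, \dotsc, h_m)$ is $(h_0, h_1 - h_0, \dotsc, h_{\lfloor m/2 \rfloor} - h_{\lfloor m/2 \rfloor - 1})$. Its \emph{complementary vector} has entries $c_q = h_{m-q} - h_q$ for $0 \le q < m/2$.
\end{definition}

As usual, the Hilbert functions of standard graded artinian algebras are called $M$-vectors.

\begin{corollary}\label{cor:numerical}
Under the hypotheses of Theorem~\ref{thm:main}, the $g$-vector of $(h_0, \dotsc, h_m)$ is an $M$-vector and its complementary vector is a sum of $M$-vectors. Moreover,
\begin{equation}\label{eq:flawless}
h_0 \le h_1 \le \dotsb \le h_{\lceil m/2 \rceil} \qquad \text{and} \qquad h_q \le h_{m-q} \ \text{ for } q \le m/2.
\end{equation}
Conversely, for $m \ge 1$, every $M$-vector of the appropriate length is the $g$-vector of a level $F$-injective ring of socle degree $m$, and every sum of $M$-vectors of the appropriate length is the complementary vector of such a ring.
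\end{corollary}

\begin{proof}
We follow the argument of \cite[Corollary~1.7]{LS}. The algebra $A = H(R)/H^{>m}(R)$ is level. By Theorem~\ref{thm:main}(1), $\ell$ is injective on $A^q$ for $q < m/2$. This gives the first chain in \eqref{eq:flawless}, and it shows that the $g$-vector is an initial segment of the Hilbert function of $A/(\ell)$.

Let $N$ be the kernel of $A \to H(R, \mu)$. By Theorem~\ref{thm:main}(2), $N^q = 0$ and $\dim N^{m-q} = h_{m-q} - h_q$ for $q \le m/2$. The socle of $N$ lies in degree $m$, so the module with degree $q$ part $(N^{m-q})^*$ is generated in degree $0$. The Hilbert function of such a module is a sum of $M$-vectors \cite[Proposition~4.3]{LS}.

The converse statements are realized by Stanley--Reisner rings of doubly Cohen--Macaulay complexes of dimension $m-1$, by \cite{BL} and \cite[Corollary~1.7]{LS}. These rings are level and $F$-injective.
\end{proof}

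Sequences satisfying the inequalities \eqref{eq:flawless} are \emph{flawless} in the sense of Hibi, who conjectured that the $h$-vector of every standard graded Cohen--Macaulay domain is flawless \cite{Hibi}. The conjecture is false \cite{NR}, even for Gorenstein domains \cite{HM}. For level rings, Corollary~\ref{cor:numerical} shows that it becomes true when integrality is replaced by $F$-injectivity. This covers many of the level rings that occur in combinatorics.

\begin{corollary}\label{cor:examples}
Let $R = k[x_1, \dotsc, x_n]/I$ be level of socle degree $m$. The numerical conclusions of Corollary~\ref{cor:numerical} hold in each of the following cases:
\begin{enumerate}
\item $R$ is $F$-pure;
\item $R$ is the Ehrhart ring of a lattice polytope with the integer decomposition property;
\item $I$ is a monomial ideal, where we allow any dimension, including $0$;
\item $I$ has a squarefree initial ideal, as happens for every algebra with straightening laws whose generators have degree $1$.
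\end{enumerate}
\end{corollary}

\begin{proof}
$F$-pure rings are $F$-injective, and normal affine semigroup rings and Stanley--Reisner rings are $F$-pure \cite{HR}. In case (3), we polarize $I$ and adjoin a variable. This preserves the graded Betti numbers, so it gives a level Stanley--Reisner ring with the same $h$-vector. In case (4), $R$ is $F$-injective by \cite{KV}.
\end{proof}

Several special cases were known. For spheres, Theorem~\ref{thm:main} is the anisotropy theorem of Papadakis and Petrotou \cite{PP}; see also \cite{APP,KX,KLS}. For doubly Cohen--Macaulay complexes, which are the level complexes with $m = d$, the Lefschetz property is due to Adiprasito, Papadakis and Petrotou \cite{APP}. The Gorenstein quotient and the classification of complementary vectors in that case are due to Larson and Stapledon \cite{LS}. These results answered questions of Bj\"orner and Swartz \cite{Swartz}. The artinian case of Corollary~\ref{cor:examples}(3) concerns pure $O$-sequences. It was proved by Hausel \cite{Hausel} and in \cite[Theorem~5.8]{LS}, by methods unrelated to anisotropy. Lefschetz theorems for the Ehrhart rings in Corollary~\ref{cor:examples}(2), with the resulting inequalities, appear in \cite{APPS}.

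The closest general result is that of Adiprasito, Katz, Oba, Papadakis and Petrotou \cite{AKOPP}. They prove anisotropy and the strong Lefschetz property for \emph{Gorenstein} rings that are $F$-pure, or more generally $F$-wide, allowing parameters of any degrees. Their earlier paper \cite{AKOPP0} has a weaker Lefschetz theorem for Cohen--Macaulay rings under additional hypotheses. For a Gorenstein ring the complementary vector is zero.

\medskip

Our method also applies to rings that are not level. Let $\Delta$ be a simplicial complex of dimension $d-1$, write $H(\Delta) = H(k[\Delta])$, and let $m$ be the largest integer with $H^m(\Delta) \neq 0$. The \emph{level quotient} $\overline{H}(\Delta)$ is obtained by killing each $u \in H^q(\Delta)$ with $u \cdot H^{m-q}(\Delta) = 0$. The results of \cite{LS} require $m = d$, that is, nonzero homology in dimension $d-1$. In \cite[Question~2.3]{LS}, Larson and Stapledon ask whether any of them, and anisotropy in particular, survive when $m < d$.

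\begin{theorem}\label{thm:complexes}
If $\Delta$ is Cohen--Macaulay over $k$, then $\overline{H}(\Delta)$ satisfies the conclusions of Theorem~\ref{thm:main}, and its Hilbert function satisfies the numerical conclusions of Corollary~\ref{cor:numerical}. On the other hand, there are pure complexes for which $\overline{H}(\Delta)$ has Hilbert function $(1, 234, 216, 234, 1)$ or $(1, 24, 21, 2)$.
\end{theorem}

The first of these sequences has a negative entry in its $g$-vector, and the second has a negative entry in its complementary vector. Corollary~\ref{cor:SR} gives a variant of the level quotient for which the results hold for every complex.

For normal rings, we also control the end of the $h$-vector. We grade the canonical module $\omega$ as the graded dual of $H^d_\m(R)$.

\begin{theorem}\label{thm:normal}
Let $k$ be perfect, and let $R$ be normal, Cohen--Macaulay and $F$-pure. Then
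\[
h_{\lfloor d/2 \rfloor} \ge h_{\lfloor d/2 \rfloor + 1} \ge \dotsb \ge h_d \qquad \text{and} \qquad h_q \ge h_{d-q} \ \text{ for } q \le d/2.
\]
If $\omega$ is generated in degrees at most $3$, then the $h$-vector of $R$ is unimodal.
\end{theorem}

For Ehrhart rings, these inequalities are due to \cite{APPS}.

The proofs rest on one identity in local cohomology, \eqref{eq:key} below. It writes a square as $\theta_1 \dotsb \theta_d$ times a Frobenius image. We then extract coefficients in the $a_{i,j}$, which is a form of the differentiation argument of \cite{PP}. The relation between that argument and Frobenius was found in \cite{AKOPP0,AKOPP}, where the same product of parameters occurs in the Parseval--Rayleigh identity. Working in local cohomology, we need neither a formula for the degree map nor any earlier anisotropy theorem.

We do not classify the full $h$-vectors of doubly Cohen--Macaulay complexes, and we do not decide whether the numerical statements hold in other characteristics. See Section~\ref{ss:questions}.

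\section{Frobenius and Lefschetz}\label{sec:frobenius}

In this section, we prove a general anisotropy statement. Let $J \subseteq R$ be a homogeneous ideal, and let $E = H^d_\m(J)$. Only the case $J = R$ is needed before Section~\ref{ss:normal}. We use standard facts on local cohomology and canonical modules from \cite[Chapters~3 and~5]{BH}.

For a field extension $L/k$, a subscript $L$ denotes extension of scalars, so that $E_L = H^d_\m(J_L)$. The squaring map on $J_L$ induces an additive map $F \colon E_L \to E_L$ which doubles degrees and satisfies
\[
F(f\eta) = f^2 F(\eta) \quad (f \in R_L,\ \eta \in E_L), \qquad F(\eta \otimes c) = F(\eta) \otimes c^2 \quad (\eta \in E,\ c \in L).
\]

Suppose that $L$ contains $K$, and put $\Theta = \theta_1 \dotsb \theta_d$. The \v{C}ech complex on $\theta_1, \dotsc, \theta_d$ computes $E_L$. For $u \in J_L$ of degree $q$, let $[u] \in (E_L)_{q-d}$ be the class of the fraction $u/\Theta$. The map $u \mapsto [u]$ is $R_L$-linear and factors through $J_L/(\theta_1, \dotsc, \theta_d)J_L$. If $J$ is a Cohen--Macaulay module of dimension $d$, then it embeds this quotient in $E_L$ and identifies the two socles. Since $F([u])$ is the class of $u^2/\Theta^2$, we have
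\begin{equation}\label{eq:key}
[u^2] = \Theta \cdot F([u]).
\end{equation}

Fix an integer $m \ge 0$.

\begin{definition}
A homogeneous class $\eta \in E_L$ of degree $j \le m - d$ is \emph{visible} if it has a nonzero multiple in degree $m - d$, that is, if $R_{m-d-j}\, \eta \neq 0$. We say that $J$ satisfies $(F_m)$ if $F(\eta)$ is visible for every visible $\eta \in E$ of degree at most $m/2 - d$.
\end{definition}

Choose a basis $\nu_1, \dotsc, \nu_t$ of the dual of the finite dimensional $k$-vector space $E_{m-d}$. For the rest of this section, let $L = K(z_1, \dotsc, z_t)$ with new indeterminates $z_p$, and let
\[
\nu = z_1 \nu_1 + \dotsb + z_t \nu_t \colon (E_L)_{m-d} \to L.
\]

\begin{lemma}\label{lem:basechange}
If $J$ satisfies $(F_m)$, then $F(\eta)$ is visible for every visible $\eta \in E_L$ of degree at most $m/2 - d$.
\end{lemma}

\begin{proof}
After clearing denominators, we may write $\eta = \sum_w \eta_w \otimes w$, where the $w$ are distinct monomials in the $a_{i,j}$ and $z_p$. Such a sum is visible exactly when one of its coefficients is. Now $F(\eta) = \sum_w F(\eta_w) \otimes w^2$, and the monomials $w^2$ are again distinct.
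\end{proof}

\begin{lemma}\label{lem:extract}
Let $\epsilon \in \{0, 1\}$. Let $g \in R$ and $\eta \in E_L$ be homogeneous elements such that $\xi = g F(\eta)$ has degree $m - 2d - \epsilon$. If $\xi$ is visible, then $\nu(\ell^\epsilon\, \Theta\, \xi) \neq 0$.
\end{lemma}

\begin{proof}
Let $L_0 \subseteq L$ be the field generated over $k$ by the $a_{i,j}^2$ and the $z_p^2$. It contains all squares of elements of $L$, so $\xi \in E \otimes_k L_0$. For $\epsilon = 1$, we have
\[
\nu(\ell\, \Theta\, \xi) = \sum_{p,\, j_0, \dotsc, j_d} z_p\, a_{0,j_0} a_{1,j_1} \dotsb a_{d,j_d} \cdot \nu_p(x_{j_0} x_{j_1} \dotsb x_{j_d}\, \xi).
\]
The monomials $z_p a_{0,j_0} \dotsb a_{d,j_d}$ are distinct and squarefree, so they are linearly independent over $L_0$. Their coefficients lie in $L_0$, and at least one is nonzero because $R_{d+1}\, \xi \neq 0$. For $\epsilon = 0$, omit the index $j_0$.
\end{proof}

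\begin{proposition}\label{prop:anisotropy}
Assume that $J$ satisfies $(F_m)$. Let $u \in J_L$ be homogeneous of degree $q \le m/2$, and suppose that $[u]$ is visible.
\begin{enumerate}
\item If $q < m/2$, then $[\ell u]$ is visible.
\item We have $\nu([\ell^{m-2q} u^2]) \neq 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $q < m/2$. By Lemma~\ref{lem:basechange}, the class $F([u])$ of degree $2q - 2d$ is visible. As $R$ is generated in degree $1$, there is $g \in R_{m-2q-1}$ such that $gF([u])$ is visible. By \eqref{eq:key} and Lemma~\ref{lem:extract},
\[
gu \cdot [\ell u] = \ell\, \Theta\, g F([u]) \neq 0.
\]
The left side is a multiple of $[\ell u]$ of degree $m - d$, which proves (1).

For (2), write $m - 2q = 2e + \epsilon$ with $\epsilon \in \{0,1\}$, and let $v = \ell^e u$. Applying (1) $e$ times shows that $[v]$ is visible. Hence the class $F([v])$, which has degree $m - 2d - \epsilon$, is visible. By \eqref{eq:key} and Lemma~\ref{lem:extract},
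\[
\nu([\ell^{m-2q} u^2]) = \nu(\ell^\epsilon\, \Theta\, F([v])) \neq 0. \qedhere
\]
\end{proof}

\section{Generic Gorenstein quotients}

In this section, we take $J = R$, and we prove Theorem~\ref{thm:main} and the first half of Theorem~\ref{thm:complexes}.

Let $\overline{H}_m(R)$ be the quotient of $H(R)$ by $H^{>m}(R)$ and by the homogeneous elements $u$ of degree at most $m$ for which $[u]$ is not visible. These elements span an ideal. If the quotient is nonzero, then it is level of socle degree $m$. When $R$ is Cohen--Macaulay, the map $u \mapsto [u]$ is injective on $H(R)$. In that case $u \in H^q(R)$ vanishes in $\overline{H}_m(R)$ exactly when $u \cdot H^{m-q}(R) = 0$.

\begin{theorem}\label{thm:general}
Assume that $R$ satisfies $(F_m)$ and that $A = \overline{H}_m(R)$ is nonzero. Then the conclusions of Theorem~\ref{thm:main} hold with $A$ in place of $H(R)$, and the Hilbert function of $A$ satisfies the numerical conclusions of Corollary~\ref{cor:numerical}.
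\end{theorem}

\begin{proof}
The elements $u \in H^q(R)$ for which $[u]$ is not visible form the kernel of a $K$-linear map, and this kernel commutes with extension of scalars to $L$. By Proposition~\ref{prop:anisotropy}(2), for each $q \le m/2$ the bilinear form
\[
(u, v) \longmapsto \sum_p z_p\, \nu_p([\ell^{m-2q} uv])
\]
on $A^q \otimes_K L$ has no nonzero isotropic vector. This proves conclusion (1).

It also shows that the determinant of this form, in a $K$-basis of $A^q$, is a nonzero polynomial in $z_1, \dotsc, z_t$. Since $K$ is infinite, we can choose $\lambda \in K^t$ at which none of these determinants vanishes. Define $\mu \colon A^m \to K$ by $\mu(y) = \sum_p \lambda_p \nu_p([y])$, and let $A(\mu)$ be the associated Gorenstein quotient. The form $\mu(\ell^{m-2q} uv)$ is nondegenerate on $A^q$, so the composite
\[
A^q \longrightarrow A^q(\mu) \xrightarrow{\ \ell^{m-2q}\ } A^{m-q}(\mu)
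\]
is injective. The first map is surjective, and the last two spaces are dual to each other. Therefore both maps are isomorphisms. The proof of Corollary~\ref{cor:numerical} now applies to $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The module $E = H^d_\m(R)$ has no socle in degrees less than $m - d$. Hence every nonzero homogeneous class of degree at most $m - d$ is visible. The kernel of $F$ is a graded submodule of $E$. If it contained a nonzero class of degree at most $\lfloor m/2 \rfloor - d$, then it would contain a nonzero multiple of that class in degree exactly $\lfloor m/2 \rfloor - d$, contrary to the hypothesis. So $R$ satisfies $(F_m)$. Finally, $\overline{H}_m(R) = H(R)/H^{>m}(R)$, and we apply Theorem~\ref{thm:general}.
\end{proof}

For Stanley--Reisner rings, no hypothesis on the socle is needed. We use the following criterion.

\begin{lemma}\label{lem:criterion}
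Let $s = d - m$. If $R_s\, F(\zeta) \neq 0$ for every nonzero $\zeta \in H^d_\m(R)_{-s}$, then $R$ satisfies $(F_m)$.
\end{lemma}

\begin{proof}
Let $\eta$ be visible, and choose a homogeneous $y \in R$ such that $\zeta = y\eta$ is nonzero of degree $-s$. For some $c \in R_s$, the class $cF(\zeta) = cy^2 F(\eta)$ is nonzero. It has degree $-s$.
\end{proof}

\begin{corollary}\label{cor:SR}
For every simplicial complex $\Delta$ and every $m$, the ring $k[\Delta]$ satisfies $(F_m)$. Hence Theorem~\ref{thm:general} applies to $\overline{H}_m(k[\Delta])$ whenever this algebra is nonzero.
\end{corollary}

\begin{proof}
The module $E = H^d_\m(k[\Delta])$ is $\mathbb{Z}^n$-graded, and its nonzero components have degrees $-b$ with $b \in \mathbb{N}^n$. Compute $E$ by the \v{C}ech complex on $x_1, \dotsc, x_n$. The degree $-b$ part of this complex is defined over $\mathbb{F}_2$. It has a basis consisting of one copy of $x^{-b}$ for each face containing the support of $b$. The map $f \mapsto x^b f^2$ fixes this basis and squares coefficients. Thus $x^b F$ acts on $E_{-b} = H^d_\m(\mathbb{F}_2[\Delta])_{-b} \otimes_{\mathbb{F}_2} k$ as the identity tensored with the Frobenius of $k$, and so it is injective there.

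Now let $\zeta = \sum_b \zeta_{-b}$ be nonzero of total degree $-s$, and choose $b$ with $\zeta_{-b} \neq 0$. Then $x^b$ has degree $s$, and the component of $x^b F(\zeta)$ in degree $-b$ is $x^b F(\zeta_{-b}) \neq 0$. We conclude by Lemma~\ref{lem:criterion}.
\end{proof}

If $\Delta$ is Cohen--Macaulay and $m$ is the top degree of $H(\Delta)$, then $\overline{H}_m(k[\Delta]) = \overline{H}(\Delta)$. This proves the first half of Theorem~\ref{thm:complexes}.

\begin{remark}
For a Stanley--Reisner ring, rescaling the variables turns $\ell$ into $x_1 + \dotsb + x_n$ and keeps the $\theta_i$ generic. So our choice of $\ell$ is equivalent to the one in \cite{LS}. For any $\Delta$, the map $H^d(\Delta) \to H^d_\m(K[\Delta])_0$ is an isomorphism. This follows from the spectral sequence comparing Koszul and local cohomology, because the local cohomology of $K[\Delta]$ vanishes in positive degrees. The case $m = d$ of Corollary~\ref{cor:SR} therefore recovers \cite[Theorem~1.6]{LS}.
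\end{remark}

\section{Constructions and counterexamples}

In this section, we complete the proof of Theorem~\ref{thm:complexes}. The arguments here work over any field. For a complex $X$, let $H(X; r)$ be the quotient of its Stanley--Reisner ring by $r$ generic linear forms $\theta_1, \dotsc, \theta_r$.

We begin with complete multipartite complexes and a large number of linear forms. The case $m = 2$ of the next lemma goes back to the calculation of stresses on bipartite frameworks by Bolker and Roth \cite{BR}.

\begin{lemma}\label{lem:join}
Let $r \ge m \ge 2$, and let $X = Y_1 * \dotsb * Y_m$ be a join of $0$-dimensional complexes with at most $\binom{r-m+3}{2}$ vertices in total. Then $x_v^2 \cdot H^{m-2}(X; r) = 0$ for every vertex $v$. Consequently,
\[
H^m(X; r) = V_1 \otimes \dotsb \otimes V_m,
\]
where $V_p$ is the span of the variables indexed by $Y_p$ modulo the restrictions $\theta_1|_{Y_p}, \dotsc, \theta_r|_{Y_p}$.
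\end{lemma}

\begin{proof}
Suppose that $m = 2$. In $H(X; r)$ we have $\theta_i|_{Y_1} = -\theta_i|_{Y_2}$. Multiplying two such relations gives
\[
\sum_{v \in Y_1} a_{i,v} a_{j,v} x_v^2 - \sum_{v \in Y_2} a_{i,v} a_{j,v} x_v^2 = 0 \qquad (1 \le i \le j \le r).
\]
The matrix $(a_{i,v} a_{j,v})$ records the values of the $\binom{r+1}{2}$ quadratic monomials at no more than $\binom{r+1}{2}$ generic points. Its columns are therefore independent, and each $x_v^2$ vanishes.

For $m > 2$, we use induction. Let $v \in Y_p$, and let $w$ be a vertex outside $Y_p$. The ideal $x_w H(X; r)$ is a module over $H(\st w; r)$. Eliminating $x_w$ identifies this ring with $H(\lk w; r-1)$ over a larger field, and $\lk w$ is the join of $m - 1$ of the sets $Y_i$. So $x_w x_v^2\, H^{m-3}(X; r) = 0$. The same holds for $w \in Y_p \smallsetminus \{v\}$, since then $x_w x_v = 0$. The variables other than $x_v$ span $H^1(X; r)$, so the first claim follows.

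Modulo the squares of the variables, the degree $m$ part of the Stanley--Reisner ring is the tensor product of the spans of the variables in each $Y_p$. A nonzero monomial of degree $m - 1$ omits exactly one set $Y_p$, and $\theta_i$ acts on it as $\theta_i|_{Y_p}$. This gives the second claim.
\end{proof}

\begin{proposition}\label{prop:construction}
Let $m \ge 2$, and let $B = B_1 \sqcup \dotsb \sqcup B_m$ be a finite set. Let $\Sigma$ be a collection of $N$ subsets of $B$, each with exactly one element in every $B_p$, and let $1 \le t \le N$. For all sufficiently large $d$, there are a pure complex $\Delta$ of dimension $d - 1$ and a $t \times N$ matrix $(\gamma_{i,G})_{1 \le i \le t,\, G \in \Sigma}$ over $K$ with the following properties.
\begin{enumerate}
\item All maximal minors of $(\gamma_{i,G})$ are nonzero.
\item The top degree of $H(\Delta)$ is $m$.
\item Let $\psi_i$ be the functional on the degree $m$ part of $K[x_v : v \in B]$ which sends $\prod_{v \in G} x_v$ to $\gamma_{i,G}$ for $G \in \Sigma$ and kills all other monomials. Then $\overline{H}(\Delta)$ is the quotient of this polynomial ring by the largest homogeneous ideal whose degree $m$ part is killed by $\psi_1, \dotsc, \psi_t$.
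\end{enumerate}
\end{proposition}

\begin{proof}
Take $d > \max(m, N)$ with $md + |B| \le \binom{d-m+3}{2}$. Let $Y_p = B_p \sqcup \{w_{p,1}, \dotsc, w_{p,d}\}$, and let $X = Y_1 * \dotsb * Y_m$. Form $X'$ by deleting the following facets of $X$, keeping their proper faces:
\begin{itemize}
\item the facets contained in $B$ that do not belong to $\Sigma$;
\item the facets $\{w_{1,j}, \dotsc, w_{m,j}\}$ for $1 \le j \le N - t$.
\end{itemize}
Obtain $\Delta$ by enlarging each maximal face of $X'$ to a simplex with $d$ vertices, using new vertices for each face.

A new vertex $w$ lies in a single facet of $\Delta$, and the $\theta_i$ restrict to a basis of the linear forms on that facet. Hence $x_w H^1(\Delta) = 0$. It follows that $H^q(\Delta) = H^q(X'; d)$ for $q \ge 2$. This space is spanned by squarefree monomials supported on faces of $X'$ \cite[Theorem~9]{Lee}, so it vanishes for $q > m$. By Lemma~\ref{lem:join}, $H^m(\Delta)$ is the quotient of $V_1 \otimes \dotsb \otimes V_m$ by the monomials of the deleted facets.

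The variables indexed by $B_p$ form a basis of $V_p$. Solving the $d$ defining relations of $V_p$ gives
\[
x_{w_{p,j}} = \sum_{v \in B_p} b_{j,v} x_v,
\]
where the coefficients $b_{j,v}$, for $1 \le j \le d$ and $v \in B$, are algebraically independent over $k$. The dual of $H^m(\Delta)$ is therefore the space of vectors $(\gamma_G)_{G \in \Sigma}$ such that
\[
\sum_{G \in \Sigma} \gamma_G \prod_{v \in G} b_{j,v} = 0 \qquad (1 \le j \le N - t).
\]
The matrix of this system records the values of $N$ distinct monomials at $N - t$ generic points, so all of its maximal minors are nonzero. Its kernel then has dimension $t$, and the matrix $(\gamma_{i,G})$ of a basis of the kernel also has nonzero maximal minors. This proves (1) and (2).

By Lemma~\ref{lem:join}, each $\theta_i|_{Y_p}$ annihilates $H^{m-1}(\Delta)$, and so it vanishes in $\overline{H}(\Delta)$. The variables of the new vertices vanish there as well. Thus $\overline{H}(\Delta)$ is generated by the variables indexed by $B$, and (3) follows.
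\end{proof}

If $\Sigma$ is a single edge, then $\overline{H}(\Delta) = K[x, y]/(x^2, y^2)$. In characteristic $2$ every linear form in this ring has square zero, so anisotropy already fails. The next two examples are multilinear variants of Stanley's non-unimodal Gorenstein algebra \cite[Example~4.3]{Stanley}. In both, $\overline{H}(\Delta)$ is graded by the subsets of $\{1, \dotsc, m\}$, and we count dimensions in each graded piece.

\begin{example}
Let $m = 4$ and $t = 1$. Take four groups of variables $y_{abc}$, $u_a$, $v_b$, $w_c$, with indices in $\{1, \dotsc, e\}$. Let $\Sigma$ consist of the supports of the monomials $y_{abc} u_a v_b w_c$. The functional $\psi_1$ is nonzero on each of these monomials. So the variables are linearly independent in $\overline{H}(\Delta)$, as are the $3e^2$ monomials $u_a v_b$, $u_a w_c$ and $v_b w_c$. The other three graded pieces in degree $2$ are dual to the three pieces spanned by these monomials. The Hilbert function is therefore
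\[
(1,\ e^3 + 3e,\ 6e^2,\ e^3 + 3e,\ 1).
\]
For $e = 6$, this is $(1, 234, 216, 234, 1)$.
\end{example}

\begin{example}
Let $m = 3$ and $t = 2$. Take three groups of variables $y_{abc}$, $u_a$, $v_b$, with $a, b \in \{1, \dotsc, e\}$ and $c \in \{1, 2\}$. Let $\Sigma$ consist of the supports of the monomials $y_{abc} u_a v_b$. By Proposition~\ref{prop:construction}(1), any two of these monomials form a basis of $\overline{H}^3(\Delta)$. It follows that the variables are linearly independent in $\overline{H}(\Delta)$, as are the $e^2$ monomials $u_a v_b$. Multiplication by $v_1, \dotsc, v_e$ identifies the span of the monomials $y_{abc} u_a$ with $\overline{H}^3(\Delta)^{\oplus e}$, and the same argument applies to the monomials $y_{abc} v_b$. The Hilbert function is therefore
\[
(1,\ 2e^2 + 2e,\ e^2 + 4e,\ 2).
\]
For $e = 3$, this is $(1, 24, 21, 2)$.
\end{example}

These two examples complete the proof of Theorem~\ref{thm:complexes}.

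\section{Generalizations and further questions}

\subsection{Normal rings}\label{ss:normal}

We prove Theorem~\ref{thm:normal} by applying Proposition~\ref{prop:anisotropy} to a canonical ideal. The next lemma is a form of the correspondence between Frobenius splittings and anticanonical divisors due to Mehta and Ramanathan \cite{MR}.

\begin{lemma}\label{lem:canonical}
Let $k$ be perfect, and let $R$ be normal, Cohen--Macaulay and $F$-pure. There is a homogeneous ideal $J \subseteq R$, isomorphic to $\omega$ as a graded module, such that $F$ is injective on $H^d_\m(J)$.
\end{lemma}

\begin{proof}
For a graded module $M$, let $F_*M$ be its restriction of scalars along Frobenius, with degrees divided by $2$. The map $R \to F_*R$ is finite and pure, so it has a degree-preserving splitting $\varphi \colon F_*R \to R$. Duality for this finite map gives a degree-preserving trace $C \colon F_*\omega \to \omega$ such that
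\begin{equation}\label{eq:duality}
F_*\omega \longrightarrow \Hom_R(F_*R, \omega), \qquad y \longmapsto \bigl(x \mapsto C(xy)\bigr),
\end{equation}
is an isomorphism.

Let $Q$ be the fraction field of $R$. For each nonzero $y \in \omega \otimes_R Q$, \eqref{eq:duality} gives a unique $\iota(y) \in Q$ with
\begin{equation}\label{eq:iota}
\varphi(x)\, y = C(x\, \iota(y)\, y) \qquad \text{for all } x \in Q.
\end{equation}
Uniqueness implies that $\iota(by) = b\,\iota(y)$, so $\iota$ is $Q$-linear on the one-dimensional space $\omega \otimes_R Q$. If $P$ is a prime of height one, then $\omega_P$ is free. Applying the localization of \eqref{eq:duality} at $P$, with $y$ a generator of $\omega_P$, shows that $\iota(\omega_P) \subseteq R_P$. By normality, $\iota(\omega) \subseteq R$.

Let $y \in \omega$ be nonzero and homogeneous, and let $f$ be a homogeneous component of $\iota(y)$ of degree different from $\deg y$. Comparing degrees in \eqref{eq:iota} gives $C(xfy) = 0$ for all $x \in R$. Hence $fy = 0$, and so $f = 0$. Thus $\iota$ preserves degrees.

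Setting $x = 1$ in \eqref{eq:iota} gives $y = C(\iota(y) y)$. In particular, $\iota$ is injective. Let $J = \iota(\omega)$. Since $\iota(y)^2 = \iota(\iota(y) y)$, the map $\iota \circ C \circ \iota^{-1}$ is a left inverse of the squaring map $J \to F_*J$. Therefore $F$ is injective on the local cohomology of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Take $J$ as in Lemma~\ref{lem:canonical}, and use Section~\ref{sec:frobenius} with $m = d$. The module $H^d_\m(J)$ is the graded dual of $R$. Its socle lies in degree $0$, so all of its nonzero homogeneous classes are visible. Hence $J$ satisfies $(F_d)$.

The module $\Omega = J_K/(\theta_1, \dotsc, \theta_d)J_K$ embeds in $H^d_\m(J_K)$. By Proposition~\ref{prop:anisotropy}, the maps
\[
\ell \colon \Omega^q \to \Omega^{q+1} \quad (q < d/2), \qquad \ell^{d-2q} \colon \Omega^q \to \Omega^{d-q} \quad (q \le d/2)
\]
are injective. Since $J \cong \omega$, we have $\dim \Omega^q = h_{d-q}$. This gives the stated inequalities.

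If $\omega$ is generated in degrees at most $3$, then the smallest socle degree $m_0$ of $H(R)$ is at least $d - 3$. By Corollary~\ref{cor:numerical}, the $h$-vector weakly increases up to degree $\lceil m_0/2 \rceil \ge \lfloor d/2 \rfloor - 1$. It weakly decreases from degree $\lfloor d/2 \rfloor$ on, so it is unimodal.
\end{proof}

Normality cannot be dropped. The Stanley--Reisner ring of the complete graph on four vertices is level and $F$-pure of dimension $2$, and its $h$-vector is $(1, 2, 3)$.

As for Stanley--Reisner rings, the results of Section~3 hold here in every degree.

\begin{proposition}\label{prop:normalall}
Under the hypotheses of Lemma~\ref{lem:canonical}, $R$ satisfies $(F_m)$ for every $m$.
\end{proposition}

\begin{proof}
Let $s = d - m$, and let $\zeta \in H^d_\m(R)_{-s}$ be nonzero. By local duality, there is $y \in J_s$ such that $y\zeta \neq 0$ in $H^d_\m(J)_0$. Then $y \cdot (yF(\zeta)) = F(y\zeta)$ is nonzero in $H^d_\m(J)$. So $yF(\zeta)$ is nonzero in $H^d_\m(R)$, and Lemma~\ref{lem:criterion} applies.
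\end{proof}

\subsection{Questions}\label{ss:questions}

The algebraic statements depend on the characteristic. Adiprasito and Hakavuori \cite{AH} construct a rational homology sphere that fails the weak Lefschetz property in characteristic $0$. This does not by itself contradict the numerical statements, and we do not know the answer to the following question, which is the numerical form of \cite[Problem~4.2]{Swartz}.

\begin{question}
Do the inequalities \eqref{eq:flawless} hold for every complex that is doubly Cohen--Macaulay over $\mathbb{Q}$? Do they hold for every rational homology sphere?
\end{question}

For a normal $F$-pure ring that is not level, Proposition~\ref{prop:normalall} controls the level quotient of $H(R)$, but not $H(R)$ itself.

\begin{question}
Is the $h$-vector of every normal, Cohen--Macaulay, $F$-pure standard graded ring of characteristic $2$ flawless?
\end{question}

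\end{document}
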